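\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,bm,cite}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\ }}{\mbox{\ $\blacksquare$}\par\medskip}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\allowdisplaybreaks

\begin{document}

\title{Library Size Matters: Double Blind Private Information Retrieval with Finitely Many Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In double blind private information retrieval (PIR), two users hold one index each and jointly retrieve an entry of a $K_1\times K_2$ array of messages from $N$ replicated databases. The index of user $m$ is hidden from any $T_m$ databases and from the other user. Lu, Jia and Jafar achieved the rate $1-\frac{T_1+T_2}{N}$, left the capacity for finite $K_1,K_2$ open, and expected that their rate may be optimal for every library size. We show that it is not, even under symmetric privacy, where the users may learn nothing about the undesired messages. Under symmetric privacy we find the exact capacity for all $K_1,K_2$ whenever $T_1+T_2\geq N$. For $T_1\leq T_2$ it equals
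\[
\min\left\{1-\frac{T_2}{N},\ \frac{(K_1-1)(N-T_1)+(K_2-1)(N-T_2)}{N(K_1K_2-1)}\right\}.
\]
For two non-colluding databases and a $K\times K$ array, this is $\frac{1}{K+1}$. We also find the capacity for $M$ users with a common threshold $T\geq N-\frac{N}{M}$. For $N=T_1+T_2+1$ and a $K\times K$ array, we show that the capacity exceeds the known rate by $\Theta(1/K)$. The converse counts answers over a grid of indices, allows the asymmetric traffic constraints of Banawan and Ulukus, and holds for nonlinear schemes. The matching scheme time-shares between two explicit corner codes.
\end{abstract}

\section{Introduction}
Private information retrieval (PIR), due to Chor et al.\ \cite{Chor}, lets a user download one of several messages from replicated databases while no database learns which one was wanted. For long messages, a scheme is judged by its rate, the number of desired symbols per downloaded symbol. The supremum of the rates is the capacity. Sun and Jafar determined it for non-colluding databases \cite{SJ} and for databases of which any $T$ may collude \cite{SJT}. In symmetric PIR \cite{GIKM}, the user must also learn nothing about the other messages. The capacity with $N$ databases is then $1-\frac{1}{N}$ without collusion \cite{SJS} and $1-\frac{T}{N}$ with collusion \cite{WS}. Neither value depends on the number of messages.

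Lu, Jia and Jafar \cite{LJJ} introduced \emph{blind} PIR, in which the address of the message is split among several users. In the double blind case, user $m\in\{1,2\}$ holds one of $K_m$ indices and hides it from any $T_m$ databases and from the other user. They achieved the rate $1-\frac{T_1+T_2}{N}$, and proved it optimal as $K_1,K_2\to\infty$ when the message length stays bounded. Their scheme also satisfies symmetric privacy. Zhu, Yan and Tang \cite{ZYT} made symmetric privacy part of the model and extended the scheme to coded storage.

For a finite library, the upper bound in \cite{LJJ} comes from ignoring one of the users. With two databases, it leaves the capacity anywhere between $0$ and a number larger than $\frac12$. The finite problem is stated as open in \cite[Section~VI]{LJJ}. By analogy with symmetric PIR, the authors expect there that their rate may be optimal for every library size. We know of no later progress on this question. Does the library size matter in blind PIR, and if it does, what is the capacity?

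We take the notion of traffic ratios from the work of Banawan and Ulukus on PIR under asymmetric traffic constraints \cite{BU}. Their converse applies the privacy constraint only to a chosen subset of the databases, and charges every other database for its traffic. Each choice gives a bound that is affine in the traffic ratios. Their scheme is assembled from corner points by time-sharing. Both ideas have analogues in blind PIR even when the traffic is unconstrained. We choose a different subset for each user, and charge each database according to the number of indices that it is able to follow.

In this paper, we obtain in this way an upper bound for any number of users and any traffic ratios (Theorem~\ref{thm:ub}). We then construct schemes that meet it (Theorem~\ref{thm:lb}). This gives the exact capacity of double blind symmetric PIR for all library sizes when $T_1+T_2\geq N$, together with some further cases (Corollary~\ref{cor:cap}). A second scheme beats the rate of \cite{LJJ} for every finite library when $N=T_1+T_2+1$ (Theorem~\ref{thm:next}). Thus the expectation in \cite{LJJ} is false, with or without symmetric privacy. We do not determine the capacity for all parameters. Remark~\ref{rem:open} says what remains.

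Several tools come from earlier work. Counting answers over a grid of inputs is familiar from lower bounds for simultaneous messages \cite{BGKL}. We use Shamir's secret sharing \cite{Shamir}, random invertible matrices as in \cite{SJT}, random index shifts as in \cite{FKN}, and masks that vanish under a condition as in \cite{GIKM}. The mask in Lemma~\ref{lem:nbr} was suggested by the presentation of logarithmic bundles in \cite{DK}, although no geometry is needed here.

\section{System Model}
We state the model for $M$ users, so that double blind PIR is the case $M=2$. Let $[N]=\{1,\dots,N\}$. Fix integers $K_m\geq2$ and $1\leq T_m<N$ for $m\in[M]$, and let
\begin{align}
\Theta=\Z_{K_1}\times\cdots\times\Z_{K_M},\qquad P=\prod_{m=1}^M K_m,\qquad J=\sum_{m=1}^M(K_m-1).
\end{align}
Each of the $N$ databases stores $W=(W_\kappa)_{\kappa\in\Theta}$. The $P$ messages are independent and uniform on $\F^L$. Entropies are in $q$-ary units.

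User $m$ has a uniform index $\theta_m\in\Z_{K_m}$ and private randomness $U_m$. The databases share common randomness $Z$, which the users do not see. The variables $W$, $Z$, $\theta_1,\dots,\theta_M$, $U_1,\dots,U_M$ are discrete and mutually independent. User $m$ sends database $n$ a query $Q_{m,n}$, which is a function of $(\theta_m,U_m)$. Database $n$ returns an answer $A_n\in\F^{t_n}$, which is an arbitrary function of $(Q_{1,n},\dots,Q_{M,n},W,Z)$. Every user receives $A=(A_1,\dots,A_N)$ and wants $W_\theta$, where $\theta=(\theta_1,\dots,\theta_M)$.

Write $Q_{m,S}=(Q_{m,n})_{n\in S}$, and write $\theta_{-m}$ for the indices of the users other than $m$. For every $m$ we require privacy, reliability and symmetric privacy:
\begin{align}
I(\theta_m;Q_{m,S})&=0,\qquad S\subset[N],\ |S|\leq T_m, \label{eq:priv}\\
H(W_\theta\mid A,\theta_m,U_m)&=o(L), \label{eq:rel}\\
I(W,\theta_{-m};A\mid\theta_m,U_m,W_\theta)&=o(L). \label{eq:sym}
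\end{align}
The problem statement in \cite{LJJ} asks only for inter-user privacy, which is (\ref{eq:sym}) with $W$ removed:
\begin{align}
I(\theta_{-m};A\mid\theta_m,U_m,W_\theta)=o(L). \label{eq:inter}
\end{align}
Our schemes satisfy all these constraints with $0$ in place of $o(L)$.

The rate of a scheme is $L/\sum_n t_n$. The capacity $C$ is the supremum of the limiting rates over all $q$ and all sequences of schemes with $L\to\infty$ that satisfy (\ref{eq:priv})--(\ref{eq:sym}). We write $C^\circ$ for the capacity when (\ref{eq:inter}) replaces (\ref{eq:sym}), so that $C\leq C^\circ$. As in \cite{BU}, the traffic ratio of database $n$ is $\tau_n=t_n/\sum_j t_j$. When $\bt=(\tau_1,\dots,\tau_N)$ is prescribed in the limit, we write $C(\bt)$ and $C^\circ(\bt)$.

\section{Main Results and Discussions}
We begin with a family of upper bounds, each affine in the traffic ratios.

\begin{theorem}[Upper bound]\label{thm:ub}
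Let $\mathcal{I}\subset[M]$ be nonempty. For each $m\in\mathcal{I}$, let $S_m\subset[N]$ have size $T_m$. Define
\begin{align}
P_{\mathcal{I}}=\prod_{m\in\mathcal{I}}K_m,\qquad p_n=\prod_{m\in\mathcal{I}:\ n\notin S_m}K_m,
\end{align}
where an empty product is $1$. Then
\begin{align}\label{eq:ub}
C(\bt)\leq\frac{\sum_{n=1}^N(p_n-1)\tau_n}{P_{\mathcal{I}}-1},\qquad
C^\circ(\bt)\leq\frac{\sum_{n=1}^N p_n\tau_n}{P_{\mathcal{I}}}.
\end{align}
The same bounds with $\tau_n=\frac1N$ hold for $C$ and $C^\circ$.
\end{theorem}

Section~\ref{sec:conv} contains the proof.

\begin{remark}
Take one user with $K$ messages, $T_1=1$ and $S_1=\{1\}$. The second bound in (\ref{eq:ub}) becomes $\frac1K\big(1+(K-1)\sum_{n\geq2}\tau_n\big)$. This is the bound of \cite[Theorem~1]{BU} in which a single database is chosen at every step.
\end{remark}

\begin{remark}
For two users with $T_1+T_2<N$, disjoint sets $S_1,S_2$ give
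\begin{align}\label{eq:ublarge}
C\leq 1-\frac{T_1+T_2}{N}+\frac{T_1(K_2-1)+T_2(K_1-1)}{N(K_1K_2-1)}.
\end{align}
The last term limits what a finite library can add to the rate of \cite{LJJ}.
\end{remark}

The next theorem gives achievable rates for all values of $N$.

\begin{theorem}[Lower bound]\label{thm:lb}
(a) For $M=2$ and $T_1\leq T_2$,
\begin{align}\label{eq:two}
C\geq\min\left\{1-\frac{T_2}{N},\ \frac{(K_1-1)(N-T_1)+(K_2-1)(N-T_2)}{N(K_1K_2-1)}\right\}.
\end{align}
(b) For $M\geq2$ and $T_1=\cdots=T_M=T$,
\begin{align}\label{eq:many}
C\geq\left(1-\frac TN\right)\frac{\sum_{m}(K_m-1)}{\prod_m K_m-1}.
\end{align}
\end{theorem}

The schemes are given in Section~\ref{sec:ach}. Together, the two theorems yield our main result, which is proved in Section~\ref{sec:opt}.

\begin{corollary}[Capacity]\label{cor:cap}
Equality holds in (\ref{eq:two}) if $T_1+T_2\geq N$, and also if $N-T_1\geq K_2(N-T_2)$. Equality holds in (\ref{eq:many}) if $M(N-T)\leq N$. In particular, for two users and two non-colluding databases,
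\begin{align}
C=\frac{K_1+K_2-2}{2(K_1K_2-1)}.
\end{align}
\end{corollary}

\begin{remark}
The rate of \cite{LJJ} is not positive when $T_1+T_2\geq N$. That some positive rate is possible there follows from general secure computation \cite{FKN}. The content of Corollary~\ref{cor:cap} is the exact value. Unlike the capacity of single-user symmetric PIR, this value depends on the number of messages.
\end{remark}

Dropping symmetric privacy changes the answer only slightly.

\begin{corollary}[Inter-user privacy only]\label{cor:inter}
Suppose that $M=2$, $T_1\leq T_2$, $T_1+T_2\geq N$ and $N-T_1\leq K_2(N-T_2)$. Or suppose that $M\geq2$ and all thresholds equal $T$, with $M(N-T)\leq N$. Then $C\leq C^\circ\leq C+\frac1P$.
\end{corollary}

Our last result treats the smallest $N$ for which the rate of \cite{LJJ} is positive. That rate is then $\frac1N$.

\begin{theorem}[One more database]\label{thm:next}
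Let $M=2$, $N=T_1+T_2+1$ and $K=\max\{K_1,K_2\}$. Then $C\geq\frac1N\left(1+\frac1K\right)$. If $K_1=K_2=K$, then
\begin{align}\label{eq:next}
\frac{1}{NK}\leq C-\frac1N\leq\frac{N-1}{N(K+1)}.
\end{align}
\end{theorem}

The proof is in Section~\ref{sec:next}.

\begin{remark}
Theorem~\ref{thm:next} disproves the expectation in \cite{LJJ} for every library size, already with three non-colluding databases. The gain decays like $1/K$, whereas the finite-library gain of classical PIR decays exponentially \cite{SJ}. There are also counterexamples with $N-T_1-T_2$ arbitrarily large. For two users with a common $T$ and a common $K$, the rate in (\ref{eq:many}) exceeds $1-\frac{2T}{N}$ whenever $2T>(K-1)(N-2T)$.
\end{remark}

\begin{remark}\label{rem:open}
For two users with $T_1\leq T_2$, the value of $C$ remains open when both $T_1+T_2<N$ and $N-T_1<K_2(N-T_2)$. We do not determine $C^\circ$ exactly. For three or more users, we determine $C$ only in the case stated in Corollary~\ref{cor:cap}.
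\end{remark}

\section{Converse Proof}\label{sec:conv}
Fix a scheme, the set $\mathcal{I}$, and the sets $S_m$. Let $\Theta_{\mathcal{I}}$ be the set of $\kappa\in\Theta$ with $\kappa_m=0$ for all $m\notin\mathcal{I}$. It has $P_{\mathcal{I}}$ elements. We run the scheme for all $\kappa\in\Theta_{\mathcal{I}}$ at once, in such a way that the databases in $S_m$ do not notice changes in $\kappa_m$.

\begin{lemma}[Coupling]\label{lem:couple}
There are random variables $U_m^k$, with $k\in\Z_{K_m}$ for $m\in\mathcal{I}$ and $k=0$ for $m\notin\mathcal{I}$, with the following properties.
\begin{enumerate}
\item Each $U_m^k$ has the law of $U_m$. The families for different $m$ are independent of each other and of $(W,Z)$.
\item For $m\in\mathcal{I}$ and $n\in S_m$, the query to database $n$ generated from $(k,U_m^k)$ is the same for all $k$.
\end{enumerate}
\end{lemma}

\begin{Proof}
Let $m\in\mathcal{I}$. By (\ref{eq:priv}), the law of $Q_{m,S_m}$ given $\theta_m=k$ does not depend on $k$. Draw one value $v$ from this law. Then, for each $k$, draw $U_m^k$ from the law of $U_m$ given $\theta_m=k$ and $Q_{m,S_m}=v$. Averaging over $v$ shows that $U_m^k$ has the law of $U_m$ given $\theta_m=k$, which is the law of $U_m$. For $m\notin\mathcal{I}$, draw $U_m^0$ from the law of $U_m$. Carry out these steps independently for each $m$ and independently of $(W,Z)$.
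\end{Proof}

For $\kappa\in\Theta_{\mathcal{I}}$, let $A^\kappa=(A_1^\kappa,\dots,A_N^\kappa)$ be the answers when each user $m$ uses $(\kappa_m,U_m^{\kappa_m})$. All runs use the same $W$ and $Z$. Let $\mathbf{A}$ be the collection of all the $A^\kappa$, and let $\mathbf{U}$ be the collection of all the $U_1^k$. We condition only on the randomness of user $1$, because (\ref{eq:sym}) says nothing about users who pool their randomness.

\begin{lemma}[A single run]\label{lem:single}
For each $\kappa\in\Theta_{\mathcal{I}}$ we have $H(W_\kappa\mid A^\kappa,\mathbf{U})=o(L)$. If (\ref{eq:sym}) holds, then also
\begin{align}
I(W;A^\kappa\mid\mathbf{U})\leq L+o(L).
\end{align}
\end{lemma}

\begin{Proof}
The triple $(W,U_1^{\kappa_1},A^\kappa)$ has the law of $(W,U_1,A)$ given $\theta=\kappa$. Conditioning reduces entropy, so (\ref{eq:rel}) gives $H(W_\theta\mid A,\theta,U_1)=o(L)$. By the chain rule, (\ref{eq:sym}) gives $I(W;A\mid\theta,U_1,W_\theta)=o(L)$. Both quantities are averages of $P$ non-negative terms, one for each value of $\theta$. Since $P$ is fixed, every term is $o(L)$. This proves the first claim. It also gives
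\begin{align}
I(W;A^\kappa\mid U_1^{\kappa_1})\leq H(W_\kappa)+I(W;A^\kappa\mid U_1^{\kappa_1},W_\kappa)\leq L+o(L).
\end{align}
Finally, $(W,A^\kappa)$ is a function of $U_1^{\kappa_1}$ and of variables that are independent of $\mathbf{U}$. Hence $I(W;A^\kappa\mid\mathbf{U})=I(W;A^\kappa\mid U_1^{\kappa_1})$.
\end{Proof}

We now charge each database for its traffic. By Lemma~\ref{lem:couple}, $A_n^\kappa$ depends on $\kappa$ only through the coordinates $m\in\mathcal{I}$ with $n\notin S_m$. So database $n$ contributes at most $p_n$ different answers to $\mathbf{A}$. Each has entropy at most $t_n$, and one of them belongs to the run $A^0$ with $\kappa=0$. Therefore,
\begin{align}
P_{\mathcal{I}}L&=H\big((W_\kappa)_{\kappa\in\Theta_{\mathcal{I}}}\mid\mathbf{U}\big) \label{eq:c1}\\
&\leq I(W;\mathbf{A}\mid\mathbf{U})+o(L) \label{eq:c2}\\
&\leq I(W;A^0\mid\mathbf{U})+H(\mathbf{A}\mid A^0,\mathbf{U})+o(L) \label{eq:c3}\\
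&\leq I(W;A^0\mid\mathbf{U})+\sum_{n=1}^N(p_n-1)t_n+o(L). \label{eq:c4}
\end{align}
Here (\ref{eq:c1}) holds because $W$ is independent of $\mathbf{U}$. Step (\ref{eq:c2}) applies the first claim of Lemma~\ref{lem:single} to every $\kappa$. Step (\ref{eq:c3}) is the chain rule, and (\ref{eq:c4}) is the count above.

Under symmetric privacy, the first term in (\ref{eq:c4}) is at most $L+o(L)$ by Lemma~\ref{lem:single}. Without it, that term is still at most $\sum_n t_n$. In the two cases we obtain, respectively,
\begin{align}\label{eq:final}
(P_{\mathcal{I}}-1)L\leq\sum_{n=1}^N(p_n-1)t_n+o(L),\qquad
P_{\mathcal{I}}L\leq\sum_{n=1}^N p_nt_n+o(L).
\end{align}
Letting $L\to\infty$ proves (\ref{eq:ub}). For unconstrained traffic, shift all the sets $S_m$ cyclically by the same amount, and average (\ref{eq:final}) over the $N$ shifts. This replaces each $t_n$ by $\frac1N\sum_jt_j$, and completes the proof of Theorem~\ref{thm:ub}.

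\section{Achievability Proof}\label{sec:ach}
The databases deliver only a \emph{sum} of vectors, each selected by one user. The main task is to encode the library so that such a sum reveals the desired message and nothing else. We first allow the decoder to know all the indices, and remove this assumption in Section~\ref{sec:check}. Throughout, $q$ is a sufficiently large prime.

\subsection{Motivating Example: $2\times2$ Messages, $N=2$ Databases}\label{sec:ex}
Let $T_1=T_2=1$. Write $\theta=(i,j)\in\{0,1\}^2$ and $W_{ij}=(a_{ij},b_{ij})$, so that $L=2$. Define
\begin{align}
\Delta_a=a_{11}-a_{10}-a_{01}+a_{00},\qquad \Delta_b=b_{11}-b_{10}-b_{01}+b_{00}.
\end{align}
Let $v$ be a uniform symbol shared by the databases. Consider $Y=F_0+iF_1+jF_2\in\F^3$, with the vectors in Table~\ref{tab:ex}.

\begin{table}[h]
\centering
\caption{The code for $K_1=K_2=2$.}\label{tab:ex}
\begin{tabular}{|c|c|c|c|}
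\hline
 & $F_0$ & $F_1$ & $F_2$\\
\hline
$Y_1$ & $v$ & $-\Delta_b$ & $-\Delta_a$\\
$Y_2$ & $a_{00}$ & $a_{10}-a_{00}+v-\Delta_b$ & $a_{01}-a_{00}$\\
$Y_3$ & $b_{00}$ & $b_{10}-b_{00}$ & $b_{01}-b_{00}+v-\Delta_a$\\
\hline
\end{tabular}
\end{table}

Substituting the four values of $(i,j)$ shows that
\begin{align}\label{eq:exdec}
Y_2-iY_1=a_{ij},\qquad Y_3-jY_1=b_{ij}.
\end{align}
For every $W$, the symbol $Y_1$ is uniform. So $Y$ is uniform on the line defined by (\ref{eq:exdec}), and it reveals nothing else about $W$.

To deliver $Y$, user $1$ picks a uniform $x\in\F$ and sends $x$ to database $1$ and $x+i$ to database $2$. User $2$ likewise sends $y$ and $y+j$. With a shared uniform $z\in\F^3$, the answers are
\begin{align}
A_1=z+xF_1+yF_2,\qquad A_2=z+F_0+(x+i)F_1+(y+j)F_2.
\end{align}
Then $A_2-A_1=Y$. Six downloaded symbols yield two desired symbols. The rate is $\frac13$, which matches Theorem~\ref{thm:ub}.

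\subsection{Description of the General Scheme}
The following definition extracts what was needed in the example. An \emph{$(r,c,L)$ code}, for messages of length $L$, consists of:
\begin{enumerate}
\item a key $V$, uniform on a vector space over $\F$;
\item vectors $G_m(k)\in\F^r$ for $m\in[M]$ and $k\in\Z_{K_m}$, each linear in $(W,V)$;
\item subspaces $\cD_k\subset\F^r$ of codimension $c$, for $k\in\Z_{K_M}$;
\item linear maps $\Phi_\theta:\F^r\to\F^L$, for $\theta\in\Theta$.
\end{enumerate}
We require the following for every value of $W$ and $\theta$. If $\xi$ is uniform on $\cD_{\theta_M}$ and independent of $V$, then
\begin{align}\label{eq:code}
\sum_{m=1}^M G_m(\theta_m)+\xi\quad\text{is uniform on}\quad\{y\in\F^r:\Phi_\theta y=W_\theta\}.
\end{align}
The noise $\xi$ will let the last user have a larger collusion threshold than the others. Table~\ref{tab:ex} is a $(3,3,2)$ code, with $G_1(i)=F_0+iF_1$, $G_2(j)=jF_2$ and $\cD_k=\{0\}$.

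\subsubsection{Codes for the Corner Points}
The first corner has $r=c$.

\begin{lemma}[Neighbor code]\label{lem:nbr}
For $M\geq2$ and every prime $q>MP$, there is a $(P-1,P-1,J)$ code.
\end{lemma}

\begin{Proof}
Table~\ref{tab:ex} covers the case $M=K_1=K_2=2$, so we exclude it. Take $\cD_k=\{0\}$.

Let $d$ be the Hamming distance on $\Theta$. Call two points \emph{neighbors} if they are at distance $1$. Every point has $J$ neighbors. Call a function on $\Theta$ \emph{additive} if it has the form $\sum_m g_m(\theta_m)$, and let $\cA$ be the space of additive functions with values in $\F$. For any $s\in\Theta$, an additive function can take arbitrary values at $s$ and its neighbors, and these values determine it. Hence $\dim\cA=J+1$.

\emph{Step 1: the masks span $\cA$.} For $s\in\Theta$, define the additive function
\begin{align}
\beta_s(\theta)=d(s,\theta)-1=M-1-\sum_{m=1}^M\mathbf{1}\{\theta_m=s_m\}.
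\end{align}
Since $q>M$, it vanishes exactly at the neighbors of $s$. Differences of the $\beta_s$ give the $J$ functions $\mathbf{1}\{\theta_m=k\}-\mathbf{1}\{\theta_m=0\}$ with $k\neq0$. These are linearly independent. Indeed, in a vanishing combination, the part that depends on $\theta_m$ is constant and sums to zero over $\Z_{K_m}$, so it is zero because $q>K_m$. Each of these $J$ functions sums to zero over $\Theta$. In contrast,
\begin{align}
\sum_{\theta\in\Theta}\beta_s(\theta)=P\left(M-1-\sum_{m=1}^M\frac{1}{K_m}\right).
\end{align}
Outside the excluded case, this is a positive integer smaller than $MP$, so it is nonzero in $\F$. Thus the $\beta_s$ span $\cA$. Consequently, the space
\begin{align}
\cR=\Big\{\rho\in\F^\Theta:\ \sum_s\rho_s\beta_s=0\Big\}
\end{align}
has dimension $P-J-1$. Since $\beta_s(\theta)=\beta_\theta(s)$ and the $\beta_\theta$ span $\cA$, every $\rho\in\cR$ satisfies
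\begin{align}\label{eq:orth}
\sum_s\rho_s\,g(s)=0\qquad\text{for all }g\in\cA.
\end{align}

\emph{Step 2: encoding.} Label the $J$ symbols of $W_\theta$ by the neighbors $s$ of $\theta$, and call them $W_\theta(s)$. For each $s\in\Theta$, let $w_s$ be the additive function with $w_s(s)=0$ and $w_s(\theta)=W_\theta(s)$ at every neighbor $\theta$ of $s$. By Step~1, there is a vector $\rho^0\in\F^\Theta$, linear in $W$, with $\sum_s(w_s+\rho_s^0\beta_s)=0$. Let the key $V$ be uniform on $\cR$, and define
\begin{align}
Y_s(\theta)=w_s(\theta)+(\rho_s^0+V_s)\,\beta_s(\theta),\qquad s\in\Theta.
\end{align}
The vector $Y(\theta)=(Y_s(\theta))_{s\in\Theta}$ lies in the space $\cH$ of vectors whose entries sum to zero. We identify $\cH$ with $\F^{P-1}$. The map $\theta\mapsto Y(\theta)$ is additive, and it is linear in $(W,V)$. It therefore has the form $\sum_mG_m(\theta_m)$ required of a code.

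\emph{Step 3: decoding and uniformity.} Let $\Phi_\theta$ read the entries at the neighbors of $\theta$. At such an entry $\beta_s(\theta)=0$, so $Y_s(\theta)=W_\theta(s)$. Thus $\Phi_\theta Y(\theta)=W_\theta$.

The kernel $\cH_\theta$ of $\Phi_\theta$ in $\cH$ has dimension $P-1-J$. The key enters $Y(\theta)$ through the linear map
\begin{align}
\cR\to\cH_\theta,\qquad V\mapsto\big(V_s\beta_s(\theta)\big)_{s\in\Theta}.
\end{align}
A vector in the kernel of this map is supported on the neighbors of $\theta$. An additive function can take arbitrary values there, so (\ref{eq:orth}) forces that vector to be zero. The two spaces have the same dimension, so the map is a bijection. This proves (\ref{eq:code}).
\end{Proof}

The second corner is for two users. The \emph{row code} is the $(K_2,1,1)$ code given by
\begin{align}
G_1(i)=(W_{ik})_{k\in\Z_{K_2}},\quad G_2(j)=0,\quad \cD_j=\{y:y_j=0\},\quad\Phi_{(i,j)}y=y_j.
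\end{align}
User $1$ selects a whole row, and the noise erases every entry except the one wanted by user $2$. For padding we also use the $(1,0,0)$ code, which has $G_m(k)=0$ and $\cD_k=\F$.

\subsubsection{Codes for Non-Corner Points}
Apply two codes to disjoint parts of the messages, with independent keys, and take the direct sum of their outputs. The result is a code, and the parameters $(r,c,L)$ add.

\begin{lemma}[Time-sharing]\label{lem:share}
Let $M=2$, and let $r\geq c>0$ be multiples of $(K_2-1)(P-1)$. For every prime $q>2P$, there is an $(r,c,L)$ code with
\begin{align}
L=\min\left\{c,\ \frac{(K_1-1)r+(K_2-1)c}{P-1}\right\}.
\end{align}
\end{lemma}

\begin{Proof}
The second term is at most $c$ exactly when $r\leq K_2c$. If $r\geq K_2c$, use $c$ row codes and $r-K_2c$ padding codes, which gives $L=c$. Otherwise, use $b$ row codes and $a$ neighbor codes, where
\begin{align}
b=\frac{r-c}{K_2-1},\qquad a=\frac{c-b}{P-1}.
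\end{align}
Both are non-negative integers. They satisfy $a(P-1)+bK_2=r$ and $a(P-1)+b=c$. The message length is $L=aJ+b$. Since $P-1-J=(K_1-1)(K_2-1)$,
\begin{align}
(P-1)L=Jc+(P-1-J)b=Jc+(K_1-1)(r-c)=(K_1-1)r+(K_2-1)c.
\end{align}
This is the claimed value.
\end{Proof}

\subsubsection{Queries and Answers}\label{sec:qa}
Suppose that $T_1=\cdots=T_{M-1}\leq T_M$, which covers both parts of Theorem~\ref{thm:lb}. Take an $(r,c,L)$ code with
\begin{align}\label{eq:rc}
r=(N-T_1)t,\qquad c=(N-T_M)t.
\end{align}
Each database will return $t$ symbols. We view $\F^{Nt}$ as $N$ blocks of length $t$, one for each database. Put $\cD_{M,k}=\cD_k$, and $\cD_{m,k}=\{0\}$ for $m<M$. In all cases, $\F^r/\cD_{m,k}$ has dimension $(N-T_m)t$.

Choose a public matrix $\Lambda\in\F^{r\times Nt}$ with the following property:
\begin{itemize}
\item[$(*)$] For all $m$ and $k$, and every $S\subset[N]$ of size $T_m$, the columns of $\Lambda$ in the blocks outside $S$ form a basis modulo $\cD_{m,k}$.
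\end{itemize}
Each of these conditions says that a certain determinant is nonzero. The determinant is a nonzero polynomial of degree at most $Nt$ in the entries of $\Lambda$. There are at most $2^N(K_M+1)$ distinct conditions. So $\Lambda$ exists when $q>2^N(K_M+1)Nt$.

Let $\cN_{m,k}=\Lambda^{-1}(\cD_{m,k})$. By $(*)$, any values on the blocks in $S$ extend in exactly one way to an element of a given coset of $\cN_{m,k}$. In particular, $\dim\cN_{m,k}=T_mt$. Let $\Omega$ be the column vector that lists the symbols of $(W,V)$, and write $G_m(k)=\Gamma_{m,k}\Omega$. The scheme has three steps.

\begin{enumerate}
\item \emph{Selection:} User $m$ draws a matrix $X_m$ with $Nt$ rows, uniformly among those for which every column of $\Lambda X_m-\Gamma_{m,\theta_m}$ lies in $\cD_{m,\theta_m}$. It sends block $n$ of $X_m$ to database $n$.
\item \emph{Noise:} User $M$ independently draws a uniformly random ordered basis of $\cN_{M,\theta_M}$, and writes it as the columns of a matrix $E$. It sends block $n$ of $E$ to database $n$.
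\item \emph{Answers:} The databases share $V$ and an independent uniform vector $z\in\F^{T_Mt}$. Database $n$ returns block $n$ of
\begin{align}\label{eq:ans}
A=(X_1+\cdots+X_M)\,\Omega+Ez.
\end{align}
\end{enumerate}

\subsection{Decodability, Privacy, and Calculation of the Achievable Rate}\label{sec:check}
Call a scheme \emph{basic} if it satisfies (\ref{eq:priv}) and there are linear maps $\Psi_\theta$ with the following property. For every value of $W$, $\theta$ and the users' randomness, $A$ is uniform on $\{a:\Psi_\theta a=W_\theta\}$. We first check that the scheme of Section~\ref{sec:qa} is basic.

\paragraph{Privacy against the databases:} Let $|S|=T_m$. The columns of $X_m$ are independent, and each is uniform on a coset of $\cN_{m,\theta_m}$. By $(*)$, the blocks of $X_m$ in $S$ are uniform. For $m=M$, the projection of $\cN_{M,\theta_M}$ onto the blocks in $S$ is an isomorphism. So the blocks of $E$ in $S$ form a uniformly random invertible matrix. Neither law depends on $\theta_m$, and (\ref{eq:priv}) follows.

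\paragraph{Decodability:} Fix $W$, $\theta$ and the users' randomness. Given $V$, the vector $Ez$ is uniform on $\cN_{M,\theta_M}$. Also, $\Lambda(X_1+\cdots+X_M)\Omega$ lies in $\sum_mG_m(\theta_m)+\cD_{\theta_M}$. Hence $A$ is uniform on the preimage of this coset under $\Lambda$, which is surjective by $(*)$. Averaging over $V$ and using (\ref{eq:code}), we find that $A$ is uniform on $\{a:\Phi_\theta\Lambda a=W_\theta\}$. So the scheme is basic, with $\Psi_\theta=\Phi_\theta\Lambda$.

\paragraph{Privacy against the users:} Decoding a basic scheme requires all of $\theta$, which no user may learn. The next lemma removes this obstacle at no cost in rate.

\begin{lemma}[Hiding the indices]\label{lem:hide}
Let $q>\max_mK_m$ be prime. If there is a basic scheme over $\F$ with message length $L$ and $t$ symbols per database, then $C\geq\frac{L}{Nt}$.
\end{lemma}

\begin{Proof}
Use messages of length $\nu L$. User $m$ draws a uniform $\sigma_m\in\Z_{K_m}$, sends it to all the databases, and sets $\kappa_m=\theta_m+\sigma_m$. The databases relabel the library as $\widetilde W_s=W_{s-\sigma}$, so that $\widetilde W_\kappa=W_\theta$. The parties run $\nu$ independent copies of the basic scheme on $\widetilde W$ with the index $\kappa$. In addition, user $m$ views $\kappa_m$ as an element of $\F$, splits it into $N$ uniform additive shares, and sends one share to each database. The databases forward these shares to all users.

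Given $\sigma_m$, any $T_m<N$ databases see queries and shares whose law does not depend on $\kappa_m$. Since $\sigma_m$ is independent of $\theta_m$, (\ref{eq:priv}) holds. Each user adds the shares, learns $\kappa$, and applies $\Psi_\kappa$. So there is no decoding error.

Now fix $W$, $\theta$ and the randomness $U_m$ of one user. The values $\kappa_{m'}$ for $m'\neq m$ are independent and uniform, and their shares are uniform subject to their sums. Given all the users' randomness, the remaining answers are uniform on a set determined by $\kappa$ and $W_\theta$. Thus the law of $A$ depends on $(W,\theta,U_m)$ only through $(\theta_m,U_m,W_\theta)$. This is (\ref{eq:sym}) with zero leakage.

The rate is $\frac{\nu L}{\nu Nt+MN}$, which tends to $\frac{L}{Nt}$ as $\nu\to\infty$.
\end{Proof}

\paragraph{Calculation of the achievable rate:} For part (a) of Theorem~\ref{thm:lb}, take $t=(K_2-1)(P-1)$ and apply Lemma~\ref{lem:share} with $r,c$ as in (\ref{eq:rc}). Then $\frac{L}{Nt}$ is the right side of (\ref{eq:two}). For part (b), take $t=P-1$ and use $N-T$ neighbor codes. Then $r=c=(N-T)t$ and $L=(N-T)J$, which gives (\ref{eq:many}). Lemma~\ref{lem:hide} completes the proof of Theorem~\ref{thm:lb}.

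\section{Optimality of the Schemes}\label{sec:opt}
We now prove Corollaries~\ref{cor:cap} and~\ref{cor:inter}. Suppose first that $\sum_m(N-T_m)\leq N$. Then we can choose the sets $S_m$ so that their complements are pairwise disjoint. Take $\mathcal{I}=[M]$. A database outside $S_m$ has $p_n=K_m$, and a database in all the sets has $p_n=1$. Theorem~\ref{thm:ub} gives
\begin{align}\label{eq:bar}
C\leq\bar C=\frac{\sum_m(K_m-1)(N-T_m)}{N(P-1)},\qquad C^\circ\leq\frac{(P-1)\bar C+1}{P}\leq\bar C+\frac1P.
\end{align}

\subsection{Two Users}
Taking $\mathcal{I}=\{2\}$ in Theorem~\ref{thm:ub} gives $C\leq1-\frac{T_2}{N}$, the bound of \cite{WS}. If $N-T_1\geq K_2(N-T_2)$, this is the smaller term in (\ref{eq:two}), so equality holds. If $T_1+T_2\geq N$, then (\ref{eq:bar}) applies, and $\bar C$ is the second term in (\ref{eq:two}). Both terms are then upper bounds, so equality holds again. If moreover $N-T_1\leq K_2(N-T_2)$, then $C=\bar C$, and (\ref{eq:bar}) gives $C^\circ\leq C+\frac1P$.

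\subsection{$M$ Users with a Common Threshold}
If $M(N-T)\leq N$, then (\ref{eq:bar}) applies, and $\bar C$ equals the right side of (\ref{eq:many}). Hence $C=\bar C$ and $C^\circ\leq C+\frac1P$. This completes the proof of both corollaries.

\section{Achievable Rate for $N=T_1+T_2+1$}\label{sec:next}
The upper bound in (\ref{eq:next}) is a special case of (\ref{eq:ublarge}). For the lower bound, Lemma~\ref{lem:hide} shows that it suffices to give a basic scheme with $L=K+1$ and $t=K$. We pad the library with zero messages to size $K\times K$, and write $\theta=(i,j)$.

The scheme runs $K$ copies of the usual product of Shamir sharings, indexed by $s\in\Z_K$. In copy $s$, each user guesses that $j=i+s$, and cancels one interference term on the basis of this guess. The guess is right in exactly one copy, and that copy carries an extra symbol.

Split the library into $K+1$ matrices $W^{(0)},\dots,W^{(K-1)},W'\in\F^{K\times K}$. Let $\alpha_1,\dots,\alpha_N\in\F$ be distinct and nonzero, and let $e_k$ be the $k$th unit vector. The databases share independent uniform symbols $V_{s,k}$ and $z_{s,\ell}$, for $s,k\in\Z_K$ and $2\leq\ell\leq N-1$. Let $\Omega$ list the symbols of $(W,V)$.

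\paragraph{Queries:} The two users draw uniform vectors $x_\ell$ and $y_\ell$, respectively, and form
\begin{align}
x(\alpha)=e_i+\sum_{\ell=1}^{T_1}x_\ell\alpha^\ell,\qquad y(\alpha)=e_j+\sum_{\ell=1}^{T_2}y_\ell\alpha^\ell.
\end{align}
For each $s$, define coefficient vectors $\gamma_s$ and $\delta_s$ by the identities
\begin{align}
\gamma_s^\top\Omega&=W'_{i,i+s}+V_{s,i+s}-x_1^\top W^{(s)}e_{i+s},\\
\delta_s^\top\Omega&=-V_{s,j}-e_{j-s}^\top W^{(s)}y_1.
\end{align}
User $1$ can compute $\gamma_s$, and user $2$ can compute $\delta_s$. With fresh randomness, user $1$ draws a uniform vector polynomial $\gamma_s(\alpha)$ of degree at most $T_1$ with constant term $\gamma_s$. User $2$ draws $\delta_s(\alpha)$ of degree at most $T_2$ in the same way. Each user sends database $n$ the values of all its polynomials at $\alpha_n$.

Any $T_1$ values of $x(\alpha)$ are uniform. Given the whole polynomial $x(\alpha)$, any $T_1$ values of the $\gamma_s(\alpha)$ are also uniform. The same holds for user $2$, so (\ref{eq:priv}) is satisfied.

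\paragraph{Answers:} For each $s$, database $n$ returns $f_s(\alpha_n)$, where
\begin{align}
f_s(\alpha)=x(\alpha)^\top W^{(s)}y(\alpha)+\alpha\big(\gamma_s(\alpha)+\delta_s(\alpha)\big)^\top\Omega+\sum_{\ell=2}^{N-1}z_{s,\ell}\,\alpha^\ell.
\end{align}
Since $T_1,T_2\geq1$, the degree of $f_s$ is at most $T_1+T_2=N-1$. So the answers and the coefficients of the $f_s$ determine each other linearly.

\paragraph{Decodability:} The constant term of $f_s$ is $W^{(s)}_{ij}$. The coefficient of $\alpha$ is
\begin{align}
W'_{i,i+s}+\big(V_{s,i+s}-V_{s,j}\big)+x_1^\top W^{(s)}(e_j-e_{i+s})+(e_i-e_{j-s})^\top W^{(s)}y_1.
\end{align}
For $s=j-i$ this equals $W'_{ij}$. For the other values of $s$, the differences $V_{s,i+s}-V_{s,j}$ are independent and uniform. The symbols $z_{s,\ell}$ make all the higher coefficients independent and uniform as well. Thus the answers are uniform subject to $K+1$ linear constraints, whose values are the symbols of $W_{ij}$. The scheme is basic, and Theorem~\ref{thm:next} follows.

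\section{Further Examples}
\subsection{$N=3$ Databases, $T_1=1$, $T_2=2$}
First let $K_2=2$, with $K_1$ arbitrary. One row code suffices, with $t=1$ and
\begin{align}
\Lambda=\begin{pmatrix}1&1&-2\\1&-2&1\end{pmatrix}.
\end{align}
User $1$ arranges that $\Lambda A=(W_{i0},W_{i1})$ before noise is added. It hides its query by adding random multiples of $(1,1,1)$. User $2$ adds uniform noise from the kernel of the row of $\Lambda$ that carries $W_{ij}$. That row has no zero entry, so any two databases see a query that is independent of $j$. The capacity is $\frac13$, the same as if user $1$ were absent.

Now let $K_1=K_2=3$ and $t=16$, so that $r=32$ and $c=16$. Neighbor codes alone give the rate $\frac16$, and row codes alone give at most $\frac29$. One neighbor code and eight row codes together carry $4+8=12$ symbols. The rate is $\frac{12}{48}=\frac14$, which is the capacity.

\subsection{$N=5$ Databases, $T_1=1$, $T_2=3$}
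Here $T_1+T_2<N$, and the rate of \cite{LJJ} is $\frac15$. Let $K_2=2$. Then $N-T_1=K_2(N-T_2)$, so Corollary~\ref{cor:cap} applies. The capacity is $\frac25$ for every $K_1$, twice the known rate.

\section{Conclusion}
We studied blind PIR with a finite library. Choosing one subset of databases per user, and charging every database for its traffic, gives upper bounds that hold for all schemes. Two corner codes meet these bounds for double blind symmetric PIR whenever $T_1+T_2\geq N$. One of them also gives the capacity for $M$ users when $M(N-T)\leq N$. The rate $1-\frac{T_1+T_2}{N}$ is not optimal in general, and for $N=T_1+T_2+1$ and a $K\times K$ library it falls short by $\Theta(1/K)$. The first unresolved case under symmetric privacy has three non-colluding databases, where we have shown that $\frac13\big(1+\frac1K\big)\leq C\leq\frac13\big(1+\frac{2}{K+1}\big)$.

\end{document}
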